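# Completeness and the Baire property in topological vector spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dierolf proved that every locally convex space (lcs) is a quotient of a complete one. Gabriyelyan, Osipov and Reznichenko constructed a quasi-complete Baire lcs which is not κ-Fréchet–Urysohn, and asked whether a complete one exists. We prove that every lcs $F$ is a quotient of a complete lcs whose bounded sets are finite-dimensional and which is Baire, Choquet, Baire-like or barrelled exactly when $F$ is. Thus the barrelled spaces are precisely the quotients of complete Montel spaces, and the Baire lcs are precisely the quotients of complete Baire Montel spaces. In particular, a complete Baire lcs need not be κ-Fréchet–Urysohn. We also prove that the statement "every complete Fréchet–Urysohn topological vector space is Baire" is independent of ZFC, and we solve two problems on the property $(MK)$.

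## 1. Introduction

The Baire category theorem has two hypotheses, completeness and metrizability. For a topological vector space (tvs) one wants to know what remains of it when metrizability is replaced by a weaker supply of convergent sequences. All vector spaces below are real, and all topologies are Hausdorff.

Recall that a space is *Fréchet–Urysohn* if each point in the closure of a set $A$ is the limit of a sequence from $A$. If this is required only for open $A$, the space is *κ-Fréchet–Urysohn*. Kąkol and Sánchez Ruiz obtained the following version of the Baire theorem.

**Theorem 1.1** ([8]). *A Fréchet–Urysohn lcs is Baire provided that it is sequentially complete.*

Conversely, the familiar Baire spaces have many convergent sequences. Products of Fréchet spaces are κ-Fréchet–Urysohn, and Sakai proved the next result for the pointwise and compact-open topologies.

**Theorem 1.2** ([13, 14]). *Every Baire space of the form $C_p(X)$ or $C_k(X)$ is κ-Fréchet–Urysohn.*

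The two properties also behave in parallel in the recent paper [11]. However, Gabriyelyan, Osipov and Reznichenko [5, Example 4.7] found a Baire lcs which is not κ-Fréchet–Urysohn. Their space is *feral*, that is, its bounded sets are finite-dimensional. It is therefore quasi-complete, but its completion is a power of $\mathbb R$, in which the missing sequences reappear. They left the role of completeness open in both directions.

**Problem 1.3** ([5, Problem 4.8]). Must a complete Baire lcs be κ-Fréchet–Urysohn?

**Problem 1.4** (see [5, Problem 3.5]). Must a complete, or sequentially complete, Fréchet–Urysohn tvs be Baire?

Our purpose is to solve both problems. The first is settled by a representation theorem for arbitrary locally convex spaces, for which we recall some notions.

In the *Banach–Mazur game*, players ONE and TWO alternately choose the terms of a decreasing sequence of nonempty open sets. ONE starts, and TWO wins if the intersection is nonempty. A nonempty space is Baire if, and only if, ONE has no winning strategy [9, Theorem 8.11]. It is *Choquet* if TWO has a winning strategy. An lcs is *Baire-like* if every increasing countable cover by closed absolutely convex sets contains a neighborhood of zero. It is *Montel* if it is barrelled and its bounded sets are relatively compact. A *quotient map* is a continuous open linear surjection.

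The following theorem is our main result.

**Theorem 1.5.** *For every lcs $F$ and every infinite cardinal $\lambda$, there are a complete lcs $E$ and a quotient map $q:E\to F$ such that:*

1. *every linear subspace of $E$ of dimension at most $\lambda$ carries its finest locally convex topology; in particular, $E$ is feral;*
2. *for each nonempty set $A\subseteq F$, the space $q^{-1}(A)$ is Baire (Choquet) if, and only if, $A$ is Baire (Choquet);*
3. *$E$ is barrelled (Baire-like) if, and only if, $F$ is barrelled (Baire-like).*

Barrelled feral spaces are Montel, and both barrelledness and the Baire property pass to quotients. Hence we obtain two characterizations.

**Corollary 1.6.** *An lcs is barrelled if, and only if, it is a quotient of a complete Montel space. It is Baire if, and only if, it is a quotient of a complete Baire Montel space.*

So a property which is preserved by quotient maps and holds in all complete Baire lcs already holds in all Baire lcs. This answers Problem 1.3 negatively, in ZFC. In Example 4.1 we get more: a complete Choquet lcs which is not κ-Fréchet–Urysohn and whose infinite-dimensional separable linear subspaces are all meager in themselves.

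The closest earlier result is Dierolf's theorem [2] that every lcs is a quotient of a complete feral one. Her space is a retopologized countable direct sum. It is covered by a sequence of proper closed subspaces and so is not Baire. Our construction forces completeness by comparing two uncountable cardinals, which is compatible with the Baire property.

Problem 1.4 is tied to two summability conditions. A tvs has the *property $(K)$* if every null sequence has a subsequence whose series converges; see [1]. It has the *property $(MK)$* of [5] if this holds for every *Mackey null* sequence, that is, every $(x_n)$ such that $a_nx_n\to0$ for some positive numbers $a_n$ increasing to infinity.

**Theorem 1.7.** *Under the Continuum Hypothesis (CH), there is a complete Fréchet–Urysohn tvs of countably infinite dimension which is not Baire and does not have the property $(MK)$. The statement "every complete Fréchet–Urysohn tvs is Baire" is independent of ZFC. The same is true with "sequentially complete" in place of "complete", and with "has the property $(K)$" in place of "is Baire".*

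Thus local convexity cannot be removed from Theorem 1.1 in ZFC. This also settles Problem 2.7 of [5]. The consistency of the positive statements was observed in [5]; our contribution is the counterexample.

In Section 2 we give a condition under which Baire-type properties lift along a quotient map. Theorem 1.5 is proved in Section 3 and applied in Section 4. In Section 5 we prove Theorem 1.7 and give a ZFC example of a complete tvs without $(MK)$, answering Problem 2.3 of [5]. In Section 6 we determine when $C_k(X)$ has $(MK)$, which is Problem 6.6 of [5].

## 2. Lifting Baire-type properties along quotient maps

We use elementary submodels for bookkeeping; see [3]. Let $\theta$ be a regular cardinal so large that $H(\theta)$ contains all objects under discussion. A *model* is a countable elementary submodel $M$ of $H(\theta)$. When a space or a map is said to belong to $M$, this includes the relevant topologies and linear operations.

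Besides elementarity, we use three standard facts. A countable set which belongs to $M$ is a subset of $M$. Every countable subset of $H(\theta)$ is contained in a model. The union of an increasing sequence of models is a model.

**Definition 2.1.** Let $M$ be a model and let $E\in M$ be a tvs. A sequence $(x_n)$ in $E$ is *$M$-Cauchy* if, for every neighborhood of zero $U\in M$, we have $x_m-x_n\in U$ for all large $m,n$. We write $x_n\to_M x$ if, for every such $U$, we have $x-x_n\in U$ for all large $n$.

A continuous linear map $q:E\to F$ in $M$ is *$M$-complete* if the following holds. Whenever $(x_n)$ is an $M$-Cauchy sequence of points of $E\cap M$ and $qx_n\to_M y\in F$, there is $x\in E$ such that $qx=y$ and $x_n\to_M x$.

The points $x$ and $y$ need not belong to $M$, and $M$-limits need not be unique.

**Lemma 2.2.** *Let all the spaces, maps and families below belong to a model $M$.*

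1. *Continuous linear maps preserve $M$-Cauchy sequences and $M$-convergence. A composition of two $M$-complete maps is $M$-complete.*
2. *In a linear subspace of a product $\prod_{i\in I}E_i$, we have $x_n\to_M x$ if, and only if, $x_n(i)\to_M x(i)$ for every $i\in I\cap M$.*
3. *In a normed space, the notions of an $M$-Cauchy and an $M$-convergent sequence are the usual ones.*

*Proof.* A map in $M$ sends points of $M$ to points of $M$, and preimages of sets in $M$ belong to $M$. This gives (1). By elementarity, a neighborhood of zero in $M$ contains a basic one whose finitely many indices and factors belong to $M$. This gives (2). The balls of radius $1/n$ belong to $M$, which gives (3). ∎

**Proposition 2.3.** *Let $q:E\to F$ be a quotient map. Suppose that, for some $w\in H(\theta)$, the map $q$ is $M$-complete for every model $M$ containing $q$ and $w$. Then a nonempty set $A\subseteq F$ is Baire (Choquet) if, and only if, $q^{-1}(A)$ is Baire (Choquet).*

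*Proof.* Put $B=q^{-1}(A)$. The map $q:B\to A$ is a continuous open surjection, and such maps preserve both properties. It remains to pass from $A$ to $B$.

Suppose that nonempty relatively open sets $G_0,G_1,\dots\subseteq B$ are revealed one at a time. At step $n$ choose a point $x_n\in G_n$, an open balanced neighborhood $U_n$ of zero in $E$, and then a model $M_n$, such that:

- (a) $(x_n+U_n+U_n)\cap B\subseteq G_n$;
- (b) $U_n\subseteq W_{k,j}$ for all $k,j<n$, where $(W_{k,j})_{j\in\omega}$ is a fixed list of the neighborhoods of zero in $E$ that belong to $M_k$;
- (c) $q,w,x_n,U_n\in M_n$, and $M_k\subseteq M_n$ for $k<n$.

Set $G_n'=(x_n+U_n)\cap B$.

*Claim. If $G_{n+1}\subseteq G_n'$ for all $n$ and $\bigcap_n q(G_n')\ne\emptyset$, then $\bigcap_nG_n\neq\emptyset$.*

Let $y\in\bigcap_nq(G_n')$ and $M=\bigcup_nM_n$. By (b), each neighborhood of zero in $E$ that belongs to $M$ contains almost all $U_n$. We have $x_m-x_n\in U_n$ for $m\ge n$, and $y-qx_n\in q(U_n)$. Hence $(x_n)$ is $M$-Cauchy and $qx_n\to_M y$.

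Take $x$ with $qx=y$ and $x_n\to_M x$. Then $x\in B$. Given $n$, there is $m\geq n$ with $x-x_m\in U_n$, because $U_n\in M$. So $x\in x_n+U_n+U_n$, and $x\in G_n$ by (a). The claim is proved.

Assume that $A$ is Baire. Let $G$ be a nonempty open subset of $B$, and let $O_n$ be dense open subsets of $B$. We define a strategy for ONE in $A$. He sets $G_0=G\cap O_0$ and plays $q(G_n')$ in round $n$. After the reply $V_n$, he sets
$$G_{n+1}=G_n'\cap q^{-1}(V_n)\cap O_{n+1}.$$
This strategy is not winning, so some play has nonempty intersection. By the claim, $G\cap\bigcap_nO_n\ne\emptyset$. Thus $B$ is Baire.

Assume that $A$ is Choquet. In $B$, let TWO answer the move $G_n$ by $G_n'\cap q^{-1}(V_n)$, where $V_n$ is the reply of his winning strategy in $A$ to the moves $q(G_0'),\dots,q(G_n')$. By the claim, TWO wins. ∎

The next assertion is a standard three-space argument; compare [12].

**Proposition 2.4.** *Let $q:E\to F$ be a quotient map of locally convex spaces whose kernel $N$ is Baire. If $F$ is Baire-like or barrelled, then so is $E$.*

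*Proof.* Let $(A_n)_{n\ge1}$ be an increasing cover of $E$ by closed absolutely convex sets. In the barrelled case we take $A_n=nA$ for a barrel $A$. Since $N$ is Baire, there are $m$ and an absolutely convex neighborhood $U$ of zero with $N\cap3U\subseteq A_m$.

Let $B_n$ be the closure of $q(A_n\cap U)$. The sets $nB_n$ increase and cover $F$, and in the barrelled case each $B_n$ is a barrel. So in either case $B_n$ is a neighborhood of zero for some $n\ge m$.

Let $x\in U\cap q^{-1}(B_n)$, and let $W\subseteq U$ be a neighborhood of zero. As $q$ is open, $x=a+v+z$ with $a\in A_n\cap U$, $v\in W$ and $z\in N$. Then $z\in N\cap 3U\subseteq A_n$, so $x\in2A_n+W$. Since $A_n$ is closed, $U\cap q^{-1}(B_n)\subseteq2A_n$. Thus $A_n$ is a neighborhood of zero. ∎

## 3. Locally convex spaces as quotients of complete feral spaces

Throughout this section $\lambda$ is an uncountable cardinal and $\kappa=\lambda^+$. We use the following classical facts; see [7]. The finest locally convex topology is complete and feral, and it induces the finest locally convex topology on each linear subspace. Every lcs embeds in a product of Banach spaces.

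Our first lemma is a linear relative of the non-normal planks of general topology. Let
$$\Sigma=\{y\in\mathbb R^\kappa:|\operatorname{supp}y|\le\lambda\}$$
have the product topology. Let $C$ be the space of all matrices $g\in\mathbb R^{\lambda\times\kappa}$ for which the numbers
$$\sum_{\alpha<\kappa}|g(\xi,\alpha)|\quad(\xi<\lambda),\qquad \sum_{\xi<\lambda}|g(\xi,\alpha)|\quad(\alpha<\kappa)$$
are finite, with the topology given by these row and column seminorms. It is a closed subspace of $\ell_1(\kappa)^\lambda\times\ell_1(\lambda)^\kappa$, and hence is complete.

**Lemma 3.1.** *The formula $(sg)(\alpha)=\sum_{\xi<\lambda}g(\xi,\alpha)$ defines a quotient map $s:C\to\Sigma$. It is $M$-complete for every model $M$ containing $\lambda$, $\kappa$ and $s$.*

*Proof.* Each row of $g\in C$ has countable support. So at most $\lambda$ columns are nonzero, and $sg\in\Sigma$. Clearly $s$ is continuous.

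Let $y\in\Sigma$ and let $R\subseteq\lambda$ be countable. Choose an injection $\iota:\operatorname{supp}y\to\lambda\setminus R$. Let $g_{y,R}$ have the entry $y(\alpha)$ at $(\iota(\alpha),\alpha)$ for $\alpha\in\operatorname{supp}y$, and zeros elsewhere. Then $g_{y,R}\in C$ and $sg_{y,R}=y$. Its rows with indices in $R$ vanish, and its $\alpha$-th column has norm $|y(\alpha)|$. Taking $R$ finite, we see that $s$ is surjective and open.

Now let $(g_n)$ be an $M$-Cauchy sequence in $C\cap M$ with $sg_n\to_M y\in\Sigma$. A row or column of $g_n$ with index in $M$ has a countable support which belongs to $M$, and so is contained in $M$. For each fixed index in $M$, these rows or columns converge in $\ell_1$ as $n\to\infty$.

Define $g'(\xi,\alpha)=\lim_ng_n(\xi,\alpha)$ if $\xi,\alpha\in M$, and $g'(\xi,\alpha)=0$ otherwise. The rows and columns of $g'$ with indices in $M$ are the above $\ell_1$-limits, and the others vanish. Hence $g'\in C$, and $y'=y-sg'$ vanishes on $M\cap\kappa$.

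Put $g=g'+g_{y',M\cap\lambda}$. Then $sg=y$. The added matrix vanishes on all rows and columns with indices in $M$. Therefore $g_n\to_M g$ by Lemma 2.2. ∎

The next construction is in the spirit of Kōmura's non-complete Montel space [10]. In Lemmas 3.2 and 3.3, the *data* are $\lambda$, $\kappa$ and the spaces, maps and indexed families that occur in the construction.

**Lemma 3.2.** *For every lcs $F$ there are an lcs $H$ and a quotient map $h:H\to F$ such that:*

1. *$H$ is the union of an increasing family $(H_\alpha)_{\alpha<\kappa}$ of linear subspaces, each carrying its finest locally convex topology;*
2. *$h$ is $M$-complete for every model $M$ containing the data.*

*Proof.* We define products of Banach spaces $L_\alpha$, $\alpha<\kappa$, by recursion. Put
$$P_\alpha=F\times\prod_{\beta<\alpha}L_\beta .$$
Choose $L_\alpha$ and a linear map $j_\alpha:P_\alpha\to L_\alpha$ which is a topological embedding when $P_\alpha$ is given its *finest* locally convex topology.

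Give $P=P_\kappa$ the product topology. For $x\in P$, let $x|\alpha\in P_\alpha$ and $x(\alpha)\in L_\alpha$ be its projections. Define
$$H_\alpha=\{x\in P:\ x(\beta)=j_\beta(x|\beta)\text{ whenever }\alpha\le\beta<\kappa\},\qquad H=\bigcup_{\alpha<\kappa}H_\alpha ,$$
and let $h:H\to F$ be the projection.

By recursion on $\beta$, each point of $P_\alpha$ extends to exactly one point of $H_\alpha$. On $H_\alpha$ the map $x\mapsto x(\alpha)=j_\alpha(x|\alpha)$ is continuous. Hence the linear bijection $H_\alpha\to P_\alpha$ is continuous for the finest locally convex topology of $P_\alpha$. This proves (1).

A basic neighborhood of zero in $H$ requires $h(x)$ to lie in a neighborhood $V$ of zero in $F$, and restricts finitely many coordinates $x(\beta)$. Choose $\alpha$ above these $\beta$. For $y\in V$, the point of $H_\alpha$ extending $(y,0)\in P_\alpha$ lies in that neighborhood. So $h$ is a quotient map.

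To prove (2), regard $P$ as the product of $F$ and a family of Banach spaces. Let $(x_n)$ be $M$-Cauchy with $hx_n\to_M y$, and put $\delta=\sup(M\cap\kappa)<\kappa$. Every Banach factor with index in $M$ is a factor of $P_\delta$.

Define a point of $P_\delta$ as follows. Its $F$-coordinate is $y$. In each Banach factor with index in $M$ it is the limit of the coordinates of $x_n$. Its remaining coordinates are zero. Its extension $x\in H_\delta$ satisfies $hx=y$ and, by Lemma 2.2, $x_n\to_M x$. ∎

The space $H$ is dense in $P$ and so is in general incomplete. We correct this using Lemma 3.1.

**Lemma 3.3.** *For $H$ as in Lemma 3.2, there are a complete lcs $D$ and a quotient map $d:D\to H$ which is $M$-complete for every model $M$ containing the data.*

*Proof.* Let $S$ be the set of all families $\sigma=(\sigma_\alpha)_{\alpha<\kappa}$ of continuous linear functionals on $H$ such that $\sigma_\alpha$ vanishes on $H_\alpha$. If $x\in H_\gamma$, then $\sigma_\alpha(x)=0$ for all $\alpha\ge\gamma$. So $T_\sigma x=(\sigma_\alpha(x))_{\alpha<\kappa}$ defines a continuous linear map $T_\sigma:H\to\Sigma$. Put
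$$D=\{(x,(g_\sigma))\in H\times C^S:\ sg_\sigma=T_\sigma x\text{ for all }\sigma\in S\},$$
and let $d$ be the first projection.

*Claim 1. The map $d$ is a quotient map.*

It is surjective because $s$ is. Consider the basic neighborhood of zero given by $x\in U$ and by $g_\sigma\in W_\sigma$ for $\sigma$ in a finite set $J$. Its image is
$$U\cap\bigcap_{\sigma\in J}T_\sigma^{-1}(sW_\sigma),$$
which is a neighborhood of zero because $s$ is open.

*Claim 2. The map $d$ is $M$-complete.*

Let $(x_n,(g^n_\sigma))$ be an $M$-Cauchy sequence in $D\cap M$ with $x_n\to_M x\in H$. For $\sigma\in S\cap M$, the sequence $(g^n_\sigma)_n$ lies in $C\cap M$ and is $M$-Cauchy, and $sg_\sigma^n=T_\sigma x_n\to_M T_\sigma x$. Lemma 3.1 gives $g_\sigma$ with $sg_\sigma=T_\sigma x$ and $g_\sigma^n\to_M g_\sigma$. For $\sigma\notin M$, take any $g_\sigma$ with $sg_\sigma=T_\sigma x$. By Lemma 2.2, $(x,(g_\sigma))$ is the required $M$-limit.

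*Claim 3. The space $D$ is complete.*

We show that $D$ is closed in $\widehat H\times C^S$, where $\widehat H$ is the completion of $H$. Let $(z,(g_\sigma))$ be in the closure of $D$. Extending the functionals continuously to $\widehat H$, we have
$$(sg_\sigma)(\alpha)=\sigma_\alpha(z)\qquad(\sigma\in S,\ \alpha<\kappa).$$
So it suffices to prove that $z\in H$.

Suppose not. Each $H_\alpha$ is complete, hence closed in $\widehat H$. By the Hahn–Banach theorem there is $\sigma\in S$ with $\sigma_\alpha(z)=1$ for all $\alpha<\kappa$. Then the support of $sg_\sigma$ has size $\kappa>\lambda$, which contradicts $sg_\sigma\in\Sigma$. ∎

The space $D$ has new bounded sets, coming from $C^S$. We remove them by iteration.

*Proof of Theorem 1.5.* Increasing $\lambda$, we may assume that it is uncountable. We define an inverse system $(E_\alpha,\pi^\alpha_\beta)_{\beta\le\alpha\le\kappa}$ with $E_0=F$. Given $E_\alpha$, Lemmas 3.2 and 3.3 provide quotient maps
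$$E_{\alpha+1}\xrightarrow{\ d_\alpha\ }H^{\alpha}\xrightarrow{\ h_\alpha\ }E_\alpha$$
with $E_{\alpha+1}$ complete. Set $\pi_\alpha^{\alpha+1}=h_\alpha d_\alpha$. At limit ordinals take the inverse limit. Put $E=E_\kappa$, $\pi_\alpha=\pi^\kappa_\alpha$ and $q=\pi_0$.

All maps $\pi^\alpha_\beta$ are surjective, since a point can be lifted by transfinite recursion. They are open by induction on $\alpha$. Indeed, for a limit $\alpha>\beta$, a base at zero in $E_\alpha$ consists of the sets $(\pi^\alpha_\gamma)^{-1}(V)$, where $\beta\le\gamma<\alpha$ and $V$ is a neighborhood of zero in $E_\gamma$. The image of such a set in $E_\beta$ is $\pi^\gamma_\beta(V)$.

Thus $q$ is a quotient map. The space $E$ is complete, being the inverse limit of the complete spaces $E_{\alpha+1}$.

(1) Let $L\subseteq E$ have a Hamel basis of size at most $\lambda$. The kernels of the maps $\pi_\alpha$, $\alpha<\kappa$, decrease to $\{0\}$. So the span of each finite part of the basis is mapped injectively by some $\pi_\alpha$. As $\kappa>\lambda$ is regular, a single $\pi_\alpha$ with $\alpha<\kappa$ is injective on $L$.

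Then $d_\alpha\pi_{\alpha+1}$ maps $L$ continuously and injectively into $H^\alpha$. By regularity again, the image lies in one member of the chain from Lemma 3.2(1). Hence the image carries its finest locally convex topology, and so does $L$. In particular, no linearly independent sequence in $E$ is bounded.

(2) Let $M$ be a model containing the inverse system and the sequence of the data of all its steps. By Proposition 2.3, it suffices to show that $q$ is $M$-complete.

Let $(x_n)$ be an $M$-Cauchy sequence in $E\cap M$ with $qx_n\to_M y$. By recursion on $\alpha\in M\cap[0,\kappa]$, we choose $y_\alpha\in E_\alpha$ such that
$$\pi_\alpha x_n\to_M y_\alpha\qquad\text{and}\qquad\pi^\alpha_\beta y_\alpha=y_\beta\quad(\beta\in M\cap\alpha).$$
Start with $y_0=y$.

If $\alpha=\beta+1\in M$, then $\beta$ and the data of step $\beta$ belong to $M$. So $\pi^\alpha_\beta$ is $M$-complete, which provides $y_\alpha$.

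If $\alpha\in M$ is a limit ordinal, then $\alpha'=\sup(M\cap\alpha)$ is also a limit ordinal. The points already chosen determine a point of $E_{\alpha'}$. Let $y_\alpha$ be any of its preimages in $E_\alpha$. By elementarity, every neighborhood of zero in $E_\alpha$ that belongs to $M$ contains a set $(\pi^\alpha_\beta)^{-1}(V)$, where $\beta\in M\cap\alpha$ and $V\in M$ is a neighborhood of zero in $E_\beta$. Hence $\pi_\alpha x_n\to_M y_\alpha$.

Since $\kappa\in M$, we obtain $x=y_\kappa$ with $qx=y$ and $x_n\to_M x$.

(3) By (2) with $A=\{0\}$, the kernel of $q$ is Baire. So Proposition 2.4 lifts both properties from $F$ to $E$. Conversely, both properties pass to quotients. ∎

## 4. A complete Baire space which is not κ-Fréchet–Urysohn

Let $\varphi$ denote the space of countably infinite dimension with its finest locally convex topology. The following example solves Problem 1.3.

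**Example 4.1.** There is a complete feral lcs $E$ such that:

1. $E$ is Choquet, and hence is a Baire Montel space;
2. every infinite-dimensional separable linear subspace of $E$ is isomorphic to $\varphi$;
3. $E$ is not κ-Fréchet–Urysohn;
4. $E$ is not bornological.

*Proof.* Apply Theorem 1.5 to $F=\ell_2$. Then (1) holds. Every countable-dimensional subspace of $E$ carries its finest locally convex topology, so it is complete and closed. This gives (2).

(3) Consider the open subsets
$$U_n=\{y\in\ell_2:\ |y(n)|>\tfrac12\|y\|,\ \|y\|>\tfrac1n\},\qquad U=\bigcup_{n\ge1}U_n$$
of $\ell_2$. Since $\frac2ne_n\in U_n$, we have $0\in\overline U$. As $q$ is open, zero is in the closure of $q^{-1}(U)$.

The coordinate functionals tend to zero uniformly on the unit sphere of any finite-dimensional subspace $L\subseteq\ell_2$. So $L$ meets only finitely many $U_n$, and $0\notin\overline{U\cap L}$. Every null sequence in $E$ spans a finite-dimensional subspace. Therefore no sequence in $q^{-1}(U)$ converges to zero.

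(4) A feral bornological space has the finest locally convex topology, and so do its quotients. The space $\ell_2$ does not. ∎

The space $E$ is very large, and our method leaves the following case open.

**Problem 4.2.** Is every separable, or every nuclear, complete Baire lcs κ-Fréchet–Urysohn?

## 5. Complete Fréchet–Urysohn topological vector spaces which are not Baire

Let $(E,\rho)$ be a metrizable tvs and let $X$ be its completion. In this section bars denote closures in $X$. For a vector topology $\tau\supseteq\rho$ on $E$, consider two conditions:

- (a) $\tau$ has a base at zero consisting of $\rho$-closed sets;
- (b) for every $z\in X\setminus E$ there is a $\tau$-neighborhood $V$ of zero with $z\notin E+\overline V$.

**Lemma 5.1.** *If $\tau$ satisfies (a) and (b), then $(E,\tau)$ is complete.*

*Proof.* A $\tau$-Cauchy net $(x_i)$ converges in $X$ to some $z$. For each $\tau$-neighborhood $V$ of zero, we have $z-x_i\in\overline V$ eventually. Hence $z\in E$ by (b), and then $x_i\to z$ in $\tau$ by (a). ∎

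**Lemma 5.2.** *Let $\mathcal Q$ be a countable cover of $(E,\rho)$ by compact sets. Then some vector topology $\tau\supseteq\rho$ satisfies (a) and (b) and agrees with $\rho$ on every member of $\mathcal Q$.*

*Proof.* Choose nonempty balanced compact sets $K_n\subseteq E$ such that $K_n+K_n\subseteq K_{n+1}$ and each member of $\mathcal Q$ lies in some $K_n$. Declare a set $\tau$-open if its trace on every $K_n$ is relatively $\rho$-open. Then $\tau\supseteq\rho$, and the two topologies agree on each $K_n$.

The product of two inductive limits of increasing sequences of compact spaces is the inductive limit of the products; see [4]. Addition maps $K_n\times K_n$ continuously into $K_{n+1}$, and multiplication maps $[-2^n,2^n]\times K_n$ continuously into $K_{2n}$. So $\tau$ is a vector topology.

*Claim. Let $U\ni0$ be $\tau$-open, and let $C_n\subseteq X$ be compact sets disjoint from $\operatorname{cl}_\tau U$. Then there is a $\tau$-open set $V\ni0$ such that $\overline V$ misses every $C_n$.*

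The set $K_n\cap\operatorname{cl}_\tau U$ is compact. Choose an open neighborhood $W_n$ of it in $X$ with $\overline{W_n}\cap C_n=\emptyset$. Put $V=U\cap\bigcap_nW_n$. Since $U\cap K_m\subseteq W_n$ for $n\ge m$, we have
$$V\cap K_m=U\cap K_m\cap\bigcap_{n<m}W_n .$$
So $V$ is $\tau$-open, and the claim is proved.

For (a), let $O\ni0$ be $\tau$-open. Apply the claim with $\operatorname{cl}_\tau U\subseteq O$ and $C_n=K_n\setminus O$. It gives $\overline V\cap E\subseteq O$. For (b), apply it with $U=E$ and $C_n=z-K_n$. ∎

**Example 5.3.** There is a complete tvs without the property $(MK)$.

*Proof.* Let $E$ be the subspace of finitely supported vectors in $\mathbb R^\omega$. Take a countable compact cover $\mathcal Q$ of $E$ containing the set $Q=\{0\}\cup\{e_n:n\in\omega\}$.

In any finer vector topology which agrees with $\rho$ on $Q$, the sequence $(e_n/(n+1))$ is Mackey null. None of its subseries converges, because the sum in $\mathbb R^\omega$ has infinite support. By Lemmas 5.1 and 5.2, one such topology is complete. ∎

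Under CH the topology can also be made Fréchet–Urysohn. The method of playing metrizable topologies against $k_\omega$-topologies is familiar from Shibakov's work on sequential and Fréchet groups; see, for example, [15]. Here we use it to secure completeness.

**Theorem 5.4** (CH). *Let $\mathcal Q$ be a countable compact cover of a metrizable tvs $(E,\rho)$. Then there is a complete Fréchet–Urysohn vector topology $\rho^*\supseteq\rho$ which agrees with $\rho$ on every member of $\mathcal Q$.*

*Proof.* We may assume that $X\neq E$. As $X$ is separable and metrizable, CH allows us to write $X\setminus E=\{z_\alpha:\alpha<\omega_1\}$ and to list the countable subsets of $E$ as $\{A_\alpha:\alpha<\omega_1\}$.

We construct increasing metrizable vector topologies $\rho_\alpha$ and $\rho$-compact sets $S_\alpha$, $\alpha<\omega_1$. Each $\rho_\alpha$ will satisfy (a) and agree with $\rho$ on all members of
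$$\mathcal Q_\alpha=\mathcal Q\cup\{S_\beta:\beta<\alpha\}.$$
Put $\rho_0=\rho$. At countable limit ordinals take the supremum, which preserves these requirements.

Suppose that $\rho_\alpha$ is given. If zero is in the $\rho_\alpha$-closure of $A_\alpha$, choose a $\rho_\alpha$-null sequence in $A_\alpha$, and let $S_\alpha$ consist of its terms and zero. Otherwise put $S_\alpha=\{0\}$. Since $S_\alpha$ is $\rho_\alpha$-compact, $\rho_\alpha$ agrees with $\rho$ on it.

Let $\tau$ be given by Lemma 5.2 for $\mathcal Q_{\alpha+1}$. By (a) and (b), there are balanced $\rho$-closed $\tau$-neighborhoods $V_k$ of zero such that
$$z_\alpha\notin E+\overline{V_0},\qquad V_{k+1}+V_{k+1}\subseteq V_k\quad(k\in\omega).$$
Let $\rho_{\alpha+1}$ have as a base at zero the sets $W\cap V_k$, where $W$ is a $\rho_\alpha$-neighborhood of zero. This is a metrizable vector topology satisfying (a). It lies between $\rho_\alpha$ and the supremum of $\rho_\alpha$ and $\tau$. So it agrees with $\rho$ on the members of $\mathcal Q_{\alpha+1}$.

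Let $\rho^*$ be the supremum of all $\rho_\alpha$. It satisfies (a) and (b), so it is complete by Lemma 5.1. It agrees with $\rho$ on the members of $\mathcal Q$ and on every $S_\alpha$. In particular, $(E,\rho^*)$ is a countable union of compact metrizable subspaces, and so is hereditarily separable.

Let zero be in the $\rho^*$-closure of a set $A$. Some $A_\alpha$ is a $\rho^*$-dense subset of $A$, and then zero is in the $\rho_\alpha$-closure of $A_\alpha$. The sequence chosen at step $\alpha$ lies in $A$. It is $\rho^*$-null because $\rho^*$ agrees with $\rho$ on $S_\alpha$. Thus $\rho^*$ is Fréchet–Urysohn. ∎

In [5], the consistency of a positive answer to Problem 1.4 is deduced from Theorem 3.2 of that paper. The proof of that theorem places a finite union of translates of a multiple of an absorbing balanced set $B$ inside another multiple of $B$. We can justify this step for convex $B$, but not in general. We therefore argue directly below.

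*Proof of Theorem 1.7.* Assume CH, and apply Theorem 5.4 to $E$ and $\mathcal Q$ from Example 5.3. The resulting complete Fréchet–Urysohn tvs fails $(MK)$, as shown there, and hence fails $(K)$. It is a countable union of finite-dimensional subspaces, which are closed and nowhere dense. So it is not Baire.

For the other direction, Hrušák and Ramos-García [6] proved it consistent with ZFC that every separable Fréchet–Urysohn topological group is metrizable. Assume this, and let $E$ be a sequentially complete Fréchet–Urysohn tvs. Every closed separable linear subspace of $E$ is then complete and metrizable. As noted in [5, Theorem 2.10], this gives the property $(K)$.

If $E$ is not Baire, it is the union of closed nowhere dense sets $F_n$. Each point of $E$ is the limit of a sequence from $E\setminus F_n$. Closing off in countably many steps, we find a countable $\mathbb Q$-linear subspace $D$ such that $D\setminus F_n$ is dense in $D$ for every $n$. The closure $L$ of $D$ in $E$ is a complete metrizable tvs, and every $F_n\cap L$ is nowhere dense in $L$. This contradicts the Baire category theorem. ∎

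## 6. The property $(MK)$ for spaces of continuous functions

Let $X$ be a Tychonoff space. Call a sequence $(A_n)$ of subsets of $X$ *functionally compact-finite* if there are continuous functions $u_n:X\to[0,1]$ such that $u_n=1$ on $A_n$ and every compact set meets $\{u_n>0\}$ for only finitely many $n$.

**Theorem 6.1.** *The space $C_k(X)$ has the property $(MK)$ if, and only if, every functionally compact-finite sequence of subsets of $X$ has a locally finite subsequence.*

*Proof.* Assume $(MK)$, and let $A_n$ and $u_n$ be as above. Since $nu_n\to0$ in $C_k(X)$, the series $\sum_{n\in I}u_n$ converges for some infinite $I$. Given $x\in X$, choose $m$ such that $u_n(x)=0$ for all $n\ge m$. The function $t=\sum_{n\in I,\,n\ge m}u_n$ is continuous and vanishes at $x$. The neighborhood $\{t<1\}$ of $x$ misses $A_n$ for all $n\in I$ with $n\ge m$. So $(A_n)_{n\in I}$ is locally finite.

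Conversely, let $(f_n)$ be Mackey null. Passing to a subsequence, we may assume that $2^nf_n\to0$. The functions
$$u_n=\min\{1,\max\{0,\,2^{n+1}|f_n|-1\}\}$$
show that the sets $A_n=\{|f_n|\ge2^{-n}\}$ form a functionally compact-finite sequence. Choose an infinite $I$ such that $(A_n)_{n\in I}$ is locally finite. Then $\sum_{n\in I}f_n$ converges locally uniformly, and hence in $C_k(X)$. ∎
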